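# Indecomposability of βX and widely-connected sets: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two principal results of D. S. Lipham's *On indecomposability of βX*. One characterizes the spaces whose Stone–Čech compactification is indecomposable. The other gives a widely-connected subset of $\mathbb R^3$ that lies in one composant of each of its compactifications. We obtain such a set by applying one elementary construction twice, starting from $[0,1]$. The resulting set has no indecomposable compactification, so it also answers questions of Mioduszewski and Bellamy.

## 1. Introduction

All spaces are Tychonoff. A *continuum* is a compact connected Hausdorff space. The *composant* of a point in a continuum is the union of the proper subcontinua containing it. A space $X$ is

- *indecomposable* if every connected subset is dense or nowhere dense (for continua this is the usual notion);
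- *strongly indecomposable* if, for all disjoint nonempty open sets $U,V$, there are closed sets $A,B$, both meeting $U$, with $X=A\cup B$ and $A\cap B\subseteq V$;
- *irreducible between $a$ and $b$* if it is connected and every connected subset containing $a$ and $b$ is dense, and *irreducible* if this holds for some $a\ne b$;
- *widely-connected* if it is connected and every connected subset with more than one point is dense.

### Previous results

The following characterization is due to Lipham [5, Theorems 4, 6(ii), 9].

**Theorem A.** *For a Tychonoff space $X$ the following are equivalent:*

*(a) $X$ is strongly indecomposable;*

*(b) $\beta X$ is indecomposable;*

*(c) $X$ has an indecomposable compactification.*

*If $X$ is separable and metrizable, they are also equivalent to:*

*(d) $X$ has a metrizable indecomposable compactification.*

Mioduszewski [8] asked three questions about a widely-connected space $W$.

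1. Must $\beta W$ be indecomposable?
2. If $W$ is separable and metrizable, must it have an indecomposable metric compactification?
3. If $W$ is separable and metrizable, must it have a metric compactification whose composants meet $W$ in hereditarily disconnected sets (or finite sets, or singletons)?

Lipham's main example [5, Example 4] answers Question 3 negatively. It is a widely-connected subset of $\mathbb R^3$ contained in one composant of each of its compactifications. In [6] he gave a geometric version and a planar variant, both relying on the verification in [5]. I know of no other proofs of these results.

Questions 1 and 2 are Problems 521 and 520 in [1], where Bellamy conjectured a positive answer to Question 2. They are left open in [5], and I know of no later solution.

### What is new

We give a simpler proof of Theorem A, and a simpler proof of Lipham's example in the following stronger form.

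**Theorem B.** *There is a nondegenerate widely-connected set $W\subseteq\mathbb R^3$ such that, in every compactification $Z$ of $W$, any two points of $Z$ lie in a proper subcontinuum. In particular, $W$ lies in one composant of $Z$. Moreover, $Z$ is decomposable.*

Thus all three questions have negative answers, and Bellamy's conjecture is false. By Theorem A, $W$ is not strongly indecomposable. So $W$ also settles Questions (D) and (E) of [5], and the question in [7, §2] whether an indecomposable connected set can fail to be strongly indecomposable.

The simplifications are as follows.

- **Theorem A.** In [5], (a)⇒(b) is proved by analysing closures in $\beta X$, and (a)⇒(d) by a separate Baire category argument in a function space. Here both follow from one step: change the sign of a function on one of the sets $A,B$.
- **The example.** The proof in [5] starts from a previously constructed widely-connected subset of the bucket-handle continuum. It uses the geometry of that continuum and a specially chosen orbit of the shift, and is verified in five claims. Ours starts from $[0,1]$ and has two lemmas. It needs no previously known widely-connected set or indecomposable continuum.

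Our space differs from Lipham's, which does have an indecomposable compactification. We use a well-ordering of the reals, and we do not claim planarity.

Several ingredients are borrowed. Gluing copies of an irreducible space along a homeomorphism of the Cantor set comes from [5], as does the use of nearby fibres to hold a fibre together. Lipham observed in [6] that an irreducible connected set need not have an irreducible compactification. The selection of points in $(*)$ below is the classical method of Swingle [9], also familiar from almost continuous functions [4]. The sign change is a variant of a standard way to separate sets in $\beta X$; compare [10, Lemma 9.8] and [5, Theorem 4].

### Standard facts

Write $x\sim_H y$ if $x,y\in H$ and no clopen subset of the space $H$ contains exactly one of them. This equivalence relation is preserved by continuous maps, in particular by enlarging $H$. Its classes, the *quasi-components*, are closed in $H$.

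**(Q)** *Quasi-components of a compact Hausdorff space are connected.*

Indeed, suppose the quasi-component $Q$ of $x$ is covered by disjoint open sets $O_0\ni x$ and $O_1$. By compactness, some clopen set $N\ni x$ lies in $O_0\cup O_1$. Then $N\cap O_0$ is clopen, so it contains $Q$. By normality, $Q$ is connected.

We also use these textbook facts.

- The image of a metrizable space under a closed continuous map with compact fibres is metrizable [2, 4.4.15].
- For separable metrizable spaces, dimension at most $1$ is preserved by subspaces, by products with the Cantor set, and by countable closed unions. Such a space of dimension at most $1$ embeds in $\mathbb R^3$ [3, Chapters III and V].

As in [5], dimension theory serves only to place the example in $\mathbb R^3$.

## 2. Proof of Theorem A

Bars denote closures in the compactification $Z$ under discussion.

**(a)⇒(b) and (a)⇒(d).** Fix a base $\mathcal B$ of nonempty open subsets of $X$. Given disjoint $U,V\in\mathcal B$, complete regularity provides a continuous $h:X\to[0,1]$ equal to $1$ off $V$ and to $0$ on some nonempty open $V'\subseteq V$. Apply (a) to $U,V'$ to get $A,B$, and put
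$$
g_{U,V}=h\ \text{ on }A,\qquad g_{U,V}=-h\ \text{ on }B.
$$
Since $h=0$ on $A\cap B$, this function is well defined and continuous. It takes only the values $\pm1$ on $X\setminus V$, and it takes both on $U$.

*Any compactification $Z$ to which all the $g_{U,V}$ extend continuously is indecomposable.* To see this, let $K\subsetneq Z$ be closed with nonempty interior. Choose $U,V\in\mathcal B$ with $U\subseteq K$ and $\overline V\cap K=\varnothing$. Then $K\subseteq\overline{X\setminus V}$, so the extension of $g_{U,V}$ maps $K$ onto $\{-1,1\}$. Hence $K$ is disconnected.

Taking $Z=\beta X$ gives (b). For (d), take $\mathcal B$ countable and an embedding $e:X\to[0,1]^\omega$. Let $Z$ be the closure of the image of the embedding $x\mapsto\big(e(x),(g_{U,V}(x))_{U,V}\big)$ in a countable product of compact intervals.

**(b)⇒(c) and (d)⇒(c)** are trivial.

**(c)⇒(a).** Let $Z$ be an indecomposable compactification, and let $U,V$ be disjoint nonempty open subsets of $X$. The compact set $F=\overline{X\setminus V}$ misses $V$, so by (Q) its quasi-components are nowhere dense in $Z$. The set $U\subseteq F$ is not nowhere dense in $Z$. Hence $F$ splits into two disjoint closed sets, both meeting $U$. Choose a continuous $g:Z\to[-1,1]$ equal to $1$ on one and to $-1$ on the other. Then $A=X\cap\{g\ge0\}$ and $B=X\cap\{g\le0\}$ are as required. ∎

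## 3. Proof of Theorem B

### The construction

Let $C$ be the group of $3$-adic integers. It is a Cantor set, the cosets of the subgroups $3^nC$ form a clopen base, and $\mathbb Z$ is dense in it.

Let $G$ be a separable metrizable space that is irreducible between distinct points $a$ and $b$. Choose a function $f:C\to G$ such that

> $(*)$ the graph of $f$ meets every closed subset of $C\times G$ whose projection to $C$ has nonempty interior.

To do so, list these closed sets as $F_\alpha$, $\alpha<\mathfrak c$. Each projection has $\mathfrak c$ points, so we can recursively pick $(c_\alpha,x_\alpha)\in F_\alpha$ with the $c_\alpha$ distinct. Set $f(c_\alpha)=x_\alpha$, and set $f=a$ elsewhere.

Put
$$
Y=\operatorname{graph}(f)\cup(C\times\{a,b\})\subseteq C\times G.
$$
Let $W=W(G,a,b)$ be the quotient of $Y$ obtained by **gluing $(c,b)$ to $(c+1,a)$ for every $c\in C$**. Let $q:Y\to W$ be the quotient map, and write
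$$
J=q(C\times\{a\}),\qquad \langle E,H\rangle=q\big(Y\cap(E\times H)\big)\quad(E\subseteq C,\ H\subseteq G).
$$

We have glued two disjoint compact sets by a homeomorphism, so $q$ is closed and at most two-to-one. Hence $W$ is separable and metrizable, and $\langle E,H\rangle$ is closed whenever $E$ and $H$ are. The set $J$ is a Cantor set, and its complement is an $F_\sigma$-set that embeds in $C\times G$. So $\dim G\le1$ implies $\dim W\le1$.

**Lemma 1.** *Let $E\subseteq C$ be clopen and $H\subseteq G$ closed.*

*(i) If $(c,x),(c,y)\in Y\cap(E\times H)$ and $x\sim_H y$, then $q(c,x)\sim_{\langle E,H\rangle}q(c,y)$.*

*(ii) If $a\sim_H b$, then $J$ lies in one quasi-component of $\langle C,H\rangle$.*

*Proof.* (i) Otherwise $Y\cap(E\times H)$ splits into two relatively clopen sets containing $(c,x)$ and $(c,y)$ respectively. Being separated, they have disjoint open neighbourhoods $O_0,O_1$ in the metrizable space $E\times H$. For every $c'$ near $c$ we have $(c',x)\in O_0$ and $(c',y)\in O_1$. Since $x\sim_H y$, the set $O_0\cup O_1$ cannot cover $\{c'\}\times H$. So the closed set $(E\times H)\setminus(O_0\cup O_1)$ projects onto a neighbourhood of $c$. It misses $Y$, contradicting $(*)$.

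(ii) By (i), the points $q(c,a)$ and $q(c,b)=q(c+1,a)$ lie in the same quasi-component for every $c$. So one quasi-component contains $q(\mathbb Z\times\{a\})$, and hence its closure $J$. ∎

**Lemma 2.** *$W(G,a,b)$ is widely-connected.*

*Proof.* Apply Lemma 1 with $E=C$ and $H=G$. Every point $q(c,x)$ lies in the quasi-component of $q(c,a)\in J$, and $J$ lies in one quasi-component. So $W$ is connected.

Let $S\subseteq W$ be nonempty, connected and not dense, and put $T=q^{-1}(S)$. The restriction $q:T\to S$ is closed, hence a quotient map. It suffices to find a continuous finite-to-one map $\rho:T\to C$ that agrees on glued points. For then $\rho$ induces a continuous map $S\to C$, which must be constant. So $S$ is finite, and therefore a single point.

Since $S$ is not dense, $T$ misses a box $E\times V$, where $E$ is a coset of some $3^nC$ and $V\subseteq G$ is nonempty and open. The set
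$$
P=\{a,b\}\cup\{x\in G:(c,x)\in T\text{ for some }c\in E\}
$$
misses the open set $V\setminus\{a,b\}$, which is nonempty because $G$ has no isolated points. By irreducibility, $P$ is disconnected. Choose a nonempty clopen subset $B$ of $P$ with $a\notin B$. Then $T'=T\cap(E\times B)$ is clopen in $T$.

*Case 1: $b\notin B$.* Then $T'$ is nonempty and contains no glued point. So $q(T')$ is clopen in $S$, and hence $T=T'$. Take $\rho(c,x)=c$.

*Case 2: $b\in B$.* Let $r(c)$ be the unique member of $E$ among $c,c+1,\dots,c+3^n-1$. The map $r$ is continuous and finite-to-one, and $r(c)=r(c+1)$ for $c\notin E$. Define
$$
\rho(c,x)=\begin{cases}r(c+1)&\text{if }(c,x)\in T',\\ r(c)&\text{if }(c,x)\in T\setminus T'.\end{cases}
$$
This map is continuous. It is finite-to-one because $Y$ has at most three points over each $c$. Finally, if $(c,b)\in T$, then $\rho(c,b)=r(c+1)=\rho(c+1,a)$, whether or not $c\in E$. ∎

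### Applying the construction twice

**First application.** Let $I=[0,1]$ and $G_1=W(I,0,1)$. In $G_1$ put
$$
a=q(0,0),\qquad b=q(0,1),\qquad H=\langle 3C,I\rangle.
$$
The points $a,b$ are distinct, so by Lemma 2 the space $G_1$ is irreducible between them. On the other hand, $a\sim_H b$ by Lemma 1(i). The closed set $H$ is a proper subset of $G_1$, since it omits $q(2,0)=q(1,1)$.

**Second application.** Let $W=W(G_1,a,b)$. From now on $Y$, $q$, $J$ and $\langle\cdot,\cdot\rangle$ refer to this space. By Lemma 2, $W$ is widely-connected. It has dimension at most $1$, so it embeds in $\mathbb R^3$.

Let $Z$ be any compactification of $W$. Let $E$ be the union of any two of the three cosets of $3C$, and consider the closed set
$$
F=\langle E,G_1\rangle\cup\langle C,H\rangle\subseteq W.
$$
Pick $x\in G_1\setminus H$. By $(*)$, $Y$ contains a point $(c,x)$ with $c\notin E$. This point is glued to no other, because $a,b\in H$. So $q(c,x)\notin F$, and therefore $\overline F\ne Z$.

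By Lemma 1(ii), $J$ lies in one quasi-component of $F$. By Lemma 1(i), applied to $E\times G_1$, every point of $\langle E,G_1\rangle$ lies in the same quasi-component of $F$ as some point of $J$. Hence $\langle E,G_1\rangle$ lies in one quasi-component $Q_E$ of the compact set $\overline F$. By (Q), $Q_E$ is a proper subcontinuum of $Z$.

The three closed sets $\overline{\langle i+3C,G_1\rangle}$, $i=0,1,2$, cover $Z$. We have just shown that any two of them lie in a proper subcontinuum $Q_E$. So any two points of $Z$ lie in a proper subcontinuum. Moreover, $Z=Q_E\cup Q_{E'}$ for two different choices $E,E'$, so $Z$ is decomposable. ∎

## 4. The remaining equivalences

Lipham's Corollary 10 concerns a nondegenerate, connected, indecomposable, separable metrizable space $X$. It adds two equivalent conditions to (a)–(d): that $\beta X$ is irreducible, and that some compactification of $X$ is irreducible. This follows at once from Theorem A and the next proposition. The proof is essentially that of [5, Theorems 6(iii) and 8], and is included for completeness.

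**Proposition.** *For such an $X$, a compactification $Z$ is irreducible if and only if it is indecomposable.*

*Proof.* Suppose $Z$ has a proper subcontinuum $K$ with nonempty interior. Since $X$ is indecomposable, no nonempty open subset of $X\setminus K$ is connected. So $X\setminus K$ is the union of three disjoint nonempty open subsets $U_1,U_2,U_3$ of $X$.

Each $K\cup U_i$ is connected. Indeed, a clopen subset of it that misses $K$ is open in $U_i$ and closed in $(K\cap X)\cup U_i$. It is therefore a proper clopen subset of $X$, and so is empty. The three continua $K\cup\overline{U_i}$ cover $Z$, and the union of any two is a proper subcontinuum. Thus $Z$ is not irreducible.

Conversely, suppose $Z$ is indecomposable. Let $(B_n)$ be a countable base of nonempty open subsets of $X$, and put $V_n=\operatorname{int}_Z\overline{B_n}\neq\varnothing$. By regularity, every nonempty open subset of $Z$ contains some $V_n$. Fix $p\in Z$. Every proper subcontinuum through $p$ lies in the component of $p$ in some $Z\setminus V_n$. These countably many components are nowhere dense. By Baire's theorem some point $p'$ lies in none of them, and $Z$ is irreducible between $p$ and $p'$. ∎
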